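\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\usepackage[T1]{fontenc}
\setenumerate{label={\normalfont(\textit{\roman*})}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\Z{{\mathbf Z}}
\newcommand\R{{\mathbf R}}
\newcommand\N{{\mathbf N}}
\newcommand\A{{\mathcal A}}
\newcommand\La{{\mathcal L}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Common patterns and a finitary version of the Cobham--Semenov theorem}
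\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finitary Cobham theorem of Byszewski, Konieczny and Krawczyk to every dimension. The orbit closures of two configurations on $\Z^d$ that are automatic in multiplicatively independent bases share only finitely many orbits, and these are semilinear and computable. Away from a boundary layer, all convex common patterns come from finitely many semilinear configurations, and we determine the optimal exponent for the width of this layer. In dimension one we obtain singly exponential bounds and an algorithm that finds all common factors, which answers a question of the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a finite alphabet and let $d\geq 1$. A \emph{configuration} is a map $x\colon\Z^d\to\A$. It is \emph{$k$-automatic} if its \emph{kernel}, the family of maps $q\mapsto x(k^nq+r)$ with $n\geq0$ and $r\in\{0,\dots,k^n-1\}^d$, is finite. It is \emph{semilinear} if its level sets are definable in Presburger arithmetic $(\Z,+,<)$. Automatic sequences on $\N^d$ fit into this setting once they are extended by a blank letter. Semilinear configurations are automatic in all bases. By the theorems of Cobham \cite{Cobham} and Semenov \cite{Semenov}, no other configuration is automatic in two multiplicatively independent bases.

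Byszewski, Konieczny and Krawczyk proved a finitary form of Cobham's theorem \cite[Theorem 3.1]{BKK}. Write $\La(z)$ for the set of factors of a finite or infinite word $z$. Their theorem says that the sets $\La(x)\cap\La(y)$, where $x$ and $y$ are sequences automatic in two independent bases, are precisely the nonempty finite unions of sets $\La({}^\omega vuw^\omega)$, where ${}^\omega vuw^\omega=\cdots vvuww\cdots$ and $u,v,w$ are possibly empty words. They raised the problem of finding a version in higher dimensions that would generalise the Cobham--Semenov theorem. They also asked whether the words $u,v,w$ can be computed \cite[Question 3.10]{BKK}. In this paper we solve both problems.

Our first result concerns the infinite configurations that are locally indistinguishable from parts of both $x$ and $y$. Orbits are taken with respect to translations by $\Z^d$, and closures in the product topology.

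\begin{introtheorem}\label{thmA}
Let $k,l\geq2$ be multiplicatively independent, let $d\geq1$, and let $Z\subset\A^{\Z^d}$. The following are equivalent:
\begin{enumerate}
\item $Z$ is the intersection of the orbit closures of a $k$-automatic configuration $x$ and an $l$-automatic configuration $y$, whose alphabets may be larger than $\A$;
\item $Z$ is a finite union of orbit closures of semilinear configurations.
\end{enumerate}
In this case $Z$ consists of finitely many orbits of semilinear configurations, and representatives of these orbits can be computed from automata for $x$ and $y$.
\end{introtheorem}

The case $x=y$ is the Cobham--Semenov theorem. More generally, $x$ is semilinear as soon as each of its finite patterns occurs in $y$. This is an analogue on $\Z^d$ of a theorem of Fagnot \cite{Fagnot}.

We turn to finite patterns. For $\Omega\subset\R^d$ let $x|_\Omega$ be the restriction of $x$ to $\Omega\cap\Z^d$. This pattern \emph{occurs} in $y$ if for some $t\in\Z^d$ we have $x(p)=y(p+t)$ for all $p\in\Omega\cap\Z^d$. When $d\geq2$, common patterns can be very complicated. Given a $k$-automatic set $E$ of positive integers, put $x(i,j)=1$ if $j\in E$ and $i\in\{0,j\}$, and $x(i,j)=0$ otherwise. Build $y$ in the same way from an $l$-automatic set $F$. Then the row $10^{n-1}1$ occurs in both configurations exactly when $n\in E\cap F$.

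We show that all such behaviour is confined to a thin layer along the boundary. Say that $x|_\Omega$ is \emph{common with margin $\mu$} if the restriction of $x$ to $\Omega+[-\mu,\mu]^d$ occurs in $y$. Call a function $\mu(D)$ a \emph{sufficient margin} for $x$ and $y$ if there is a finite set $\mathcal Z$ of semilinear configurations with the following property: whenever $D\geq1$, the set $\Omega$ is convex of diameter at most $D$, and $x|_\Omega$ is common with margin $\mu(D)$, the pattern $x|_\Omega$ occurs in a member of $\mathcal Z$. The width that is needed is governed by the number
\[
\lambda=\lambda(k,l)=\sum_{p\text{ prime}}\max\left(\frac{v_p(k)}{\log k},\frac{v_p(l)}{\log l}\right)\log p,
\]
where $v_p$ is the $p$-adic valuation. For independent bases we have $1<\lambda\leq2$, and $\lambda=2$ exactly when $k$ and $l$ are coprime.

\begin{introtheorem}\label{thmB}
Let $k,l\geq2$ be multiplicatively independent and let $d\geq1$. Below, $x$ denotes a $k$-automatic and $y$ an $l$-automatic configuration on $\Z^d$.
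\begin{enumerate}
\item If $\gcd(k,l)>1$, then for all $x,y$ there is $C$ such that $CD^{1/\lambda}$ is a sufficient margin.
\item If $\gcd(k,l)=1$, then for all $x,y$ and $\varepsilon>0$ there is $C$ such that $CD^{1/2+\varepsilon}$ is a sufficient margin.
\item If $d\geq2$, then there are $x,y$ and $c>0$ such that $cD^{1/\lambda}$ is not a sufficient margin, even if $\Omega$ is required to be a box.
\end{enumerate}
\end{introtheorem}

Thus the optimal exponent is $1/\lambda$ for every pair of independent bases and every $d\geq2$. It is $1/2$ for the bases $2$ and $3$, and $\log6/\log18$ for the bases $2$ and $6$.

In dimension one no margin is needed, by the theorem of \cite{BKK}. Our last result makes that theorem quantitative.

\begin{introtheorem}\label{thmC}
Let $k,l\geq2$ be multiplicatively independent. Let $x,y\in\A^{\N}$ be codings of fixed points of substitutions of constant lengths $k$ and $l$, each on at most $m$ letters.
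\begin{enumerate}
\item Every common factor of $x$ and $y$ belongs to $\La({}^\omega vuw^\omega)$ for some words with
\[
1\leq|v|,|w|\leq Cm^{4/(\lambda-1)},\qquad |u|\leq\exp(Cm^{12}),
\]
where $C$ is effectively computable from $k$ and $l$.
\item There is an algorithm that, given the substitutions and codings, finds finitely many words $u_i,v_i,w_i$ such that $\La(x)\cap\La(y)=\bigcup_i\La({}^\omega v_iu_iw_i^\omega)$.
\end{enumerate}
\end{introtheorem}

Exponential growth in $m$ cannot be avoided (Remark \ref{rem:lower}), although we do not claim that the exponent $12$ is optimal. For comparison, Mol, Rampersad, Shallit and Stipulanti \cite{MRSS} gave a doubly exponential bound for the length of a common prefix of two aperiodic sequences.

Our proofs use neither the Cobham--Semenov theorem nor the theorems of \cite{Fagnot} and \cite{BKK}, but they borrow several ideas. The starting point is the observation of Krebs \cite{Krebs} that close powers of $k$ and $l$ produce local periods. It underlies \cite{MRSS}, and Chiera and Safer \cite{CS} have recently used the same mechanism on lattices to study a single set that is automatic for several expanding similarities. The connection between local periods and Presburger definability goes back to Muchnik \cite{Muchnik}, and a dynamical approach to Semenov's theorem in the primitive case is due to Durand \cite{Durand}. In dimension one we follow \cite[Theorem 3.6 and Remark 3.11]{BKK} in comparing the lengths of periodic runs by Baker's method.

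The paper is organised as follows. Section 1 contains the definitions and the form of Krebs's argument that we need. In Section 2 we show that, transversally to its local periods, every point deep inside a common pattern lies close to a coarse grid in each of the two bases. In Section 3 we play the two grids against each other to prove Theorems \ref{thmA} and \ref{thmB}. Theorem \ref{thmC} is proved in Section 4, which depends only on Section 1.

\section{Preliminaries}

Throughout, $k,l\geq2$ are multiplicatively independent, $x$ is $k$-automatic and $y$ is $l$-automatic. We use the maximum norm $|\cdot|$ on $\R^d$ and write $B(p,r)=\{p'\in\Z^d\mid|p'-p|\leq r\}$. A \emph{form} is a linear form $h$ on $\R^d$ with integer coefficients, and $\|h\|$ is the sum of the absolute values of its coefficients. A vector $v\in\Z^d$ is a \emph{period of $x$ on} a set $E\subset\Z^d$ if $x(p+v)=x(p)$ for all $p\in E$. The point $p+v$ need not lie in $E$. The symbols $\ll$ and $\asymp$ have their usual meaning.

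\subsection*{Semilinear configurations}

For $N\geq1$ put $[a]_N=\max(-N,\min(N,a))$. Let $H$ be a finite set of nonzero forms. A configuration $z$ is \emph{$(H,N)$-simple} if there is a \emph{centre} $c\in\Z^d$ such that $z(p)=z(p')$ whenever
\begin{equation}\label{eq:simple}
p-p'\in N\Z^d\quad\text{and}\quad[h(p-c)]_N=[h(p'-c)]_N\ \text{ for all }h\in H.
\end{equation}
Such configurations are semilinear. Conversely, by quantifier elimination, the members of any finite set of semilinear configurations are $(H,N)$-simple for a common pair $(H,N)$.

\begin{lemma}\label{lem:simple}
The $(H,N)$-simple configurations over $\A$ form a closed set, which is a union of finitely many orbits.
\end{lemma}
\begin{proof}
The set is invariant under translations, and only finitely many of its members have centre $0$. Let $z_j\to z$, where $z_j$ has centre $c_j$. After passing to a subsequence, for each $h\in H$ either $h(c_j)$ is constant or $|h(c_j)|\to\infty$. If $p,p'$ satisfy \eqref{eq:simple} with $c=c_1$, then they satisfy it with $c=c_j$ for all large $j$. Hence $z$ is $(H,N)$-simple with centre $c_1$.
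\end{proof}

\subsection*{Automatic configurations}

Let $V_k(a)$ be the largest power of $k$ dividing $a\neq0$. We use the following standard facts, for which see \cite{BHMV}; the versions on $\Z^d$ follow from those on $\N^d$ by splitting into orthants. Automaticity in base $k$ is equivalent to automaticity in base $k^s$ for any $s\geq1$. By the \emph{B\"uchi--Bruy\`ere theorem}, a configuration is $k$-automatic if and only if its level sets are first-order definable in $(\Z,+,<,V_k)$. This equivalence is effective, and the first-order theory of $(\Z,+,<,V_k)$ is decidable.

The elements of $\mathcal D=\{0,\dots,k-1\}^d$ are called \emph{digits}.

\begin{definition}
A \emph{$k$-presentation} of $x$ consists of a finite set of \emph{states} $\Sigma$, a surjection $\xi\colon\Z^d\to\Sigma$ and a map $\delta\colon\Sigma\times\mathcal D\to\Sigma$ such that:
\begin{enumerate}
\item[(P1)] $\xi(kq+e)=\delta(\xi(q),e)$ for all $q\in\Z^d$ and $e\in\mathcal D$;
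\item[(P2)] if $\xi(q)=\xi(q')$, then $x(k^nq+p)=x(k^nq'+p)$ for all $n\geq0$ and $p\in B(0,6k^n)$.
\end{enumerate}
We extend $\delta$ to words of digits in the usual way. The presentation is \emph{stable} if for every state $\sigma$ the set $\{\delta(\sigma,w)\mid w\in\mathcal D^i\}$ is the same for all $i\geq1$.
\end{definition}

For a word $w=e_1\cdots e_i$ put $[w]=\sum_jk^{i-j}e_j$. Then $\xi(k^iq+[w])=\delta(\xi(q),w)$.

\begin{lemma}\label{lem:presentation}
For some $s\geq1$ the configuration $x$ has a stable $k^s$-presentation.
\end{lemma}
\begin{proof}
Let $\xi(q)$ be the tuple of the values $f(q+a)$, where $f$ runs over the kernel and $a$ over $B(0,6)$. For a digit $e$ write $e+a=ka'+e'$ with $e'\in\mathcal D$. Then $|a'|\leq6$, and $f(kq+e+a)$ is the value at $q+a'$ of the kernel element $f(k\,\cdot+e')$. This gives (P1). For (P2) write $p=k^na+r$ with $|a|\leq6$ and $r\in[0,k^n)^d$. Finally, the relations on $\Sigma$ form a finite monoid, so some power of the one-step transition relation is idempotent. If this is the $s$-th power, then $\xi$ gives a stable $k^s$-presentation.
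\end{proof}

The \emph{tile} of level $n$ at $q$ and its enlargement are the sets of lattice points
\[
T_n(q)=k^nq+[0,k^n)^d,\qquad T_n^+(q)=k^nq+[-k^n,2k^n)^d=\bigcup_{|a|\leq1}T_n(q+a).
\]
We call $\xi(q)$ the state of the tile $T_n(q)$.

\subsection*{Powers of the two bases}

The vectors $(v_p(k)\log p/\log k)_p$ and $(v_p(l)\log p/\log l)_p$ are distinct probability vectors. Hence $1<\lambda\leq2$, with equality exactly when their supports are disjoint. Neither vector changes if $k$ and $l$ are replaced by powers. If $k^n\asymp l^{n'}\asymp\mu$, then $n=\log\mu/\log k+O(1)$ and $n'=\log\mu/\log l+O(1)$. Comparing valuations, we get
\begin{equation}\label{eq:lcm}
\lcm(k^n,l^{n'})\asymp\mu^\lambda,\qquad\gcd(k^n,l^{n'})\asymp\mu^{2-\lambda}.
\end{equation}

The next lemma is the argument of \cite{Krebs}, adapted to configurations that agree only locally and only after a translation.

\begin{lemma}\label{lem:krebs}
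Let $\xi$ be a $k$-presentation of $x$, and let $\xi'$ be an $l$-presentation of $y$ with $M'$ states. Let $R\geq1$ and let $\Delta=k^n-l^{n'}$ satisfy $R|\Delta|\leq k^n/2$. Suppose that the restriction of $x$ to $B(k^nq,(R+3)k^n)$ occurs in $y$. Then among any $M'+1$ points $r\in B(0,R)$ with the same value of $\xi(q+r)$ there are two distinct points $r,r'$ such that $\Delta(r'-r)$ is a period of $x$ on $T_n^+(q+r)$.
\end{lemma}
\begin{proof}
Let $x(p)=y(p+t)$ on the given ball. Write $k^nq+t=l^{n'}q'+b$ with $q'\in\Z^d$ and $|b|\leq l^{n'}$. Two of the given points satisfy $\xi'(q'+r)=\xi'(q'+r')$. Let $|p|\leq2k^n$. Since $k^n\leq2l^{n'}$, we have $|b+\Delta r'+p|\leq6l^{n'}$. Using (P2) first for $x$ and then for $y$, we obtain
\begin{align*}
x(k^n(q+r)+p)&=x(k^n(q+r')+p)=y(l^{n'}(q'+r')+b+\Delta r'+p)\\
&=y(l^{n'}(q'+r)+b+\Delta r'+p)=x(k^n(q+r)+p+\Delta(r'-r)).
\end{align*}
Both points at which we passed between $x$ and $y$ lie in the given ball.
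\end{proof}

\section{Local periods of common patterns}

In this section, and in Section 3 up to the proof of Theorem \ref{thmA}, we replace $k$ and $l$ by powers so that $x$ has a stable $k$-presentation $\xi$ with $M$ states and $y$ has a stable $l$-presentation with $M'$ states. This changes neither $\lambda$ nor the coprimality of the bases. Our aim is the following result.

\begin{theorem}\label{thm:local}
There is a finite set $S\subset\Z^d$ such that for every $\rho\geq0$ there is $C_1\geq1$ with the following property. For $p\in\Z^d$ let $W(p)$ be the real span of those elements of $S$ that are periods of $x$ on $B(p,\rho)$. Let $n,n'\geq0$ and $t\in\Z^d$, and suppose that $x$ agrees with $y(\cdot+t)$ on $B(p,C_1\max(k^n,l^{n'}))$. Then every form $h$ vanishing on $W(p)$ satisfies
\[
\dist\big((k-1)h(p),k^n\Z\big)\leq C_1\|h\|,\qquad\dist\big((l-1)h(p+t),l^{n'}\Z\big)\leq C_1\|h\|.
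\]
The set $S$ and the constant $C_1$ are computable.
\end{theorem}

\subsection*{Periods of a state}

\begin{lemma}\label{lem:per}
Let $v\in\Z^d$ and let $n\geq1$ satisfy $k^{n-1}\geq|v|$. Whether $v$ is a period of $x$ on $T_n^+(q)$ depends only on $v$ and $\xi(q)$. In particular, it does not depend on $n$.
\end{lemma}
\begin{proof}
For fixed $n$ this follows from (P2). To prove independence of $n$, it is enough to consider tiles in place of enlarged tiles. For $i\geq0$ the tile $T_{n+i}(q)$ is a union of tiles of level $n-1$, whose states are the $\delta(\xi(q),w)$ with $w\in\mathcal D^{i+1}$. By stability this set of states does not depend on $i$. By (P2), the state of a tile of level $n-1$ determines whether $v$ is a period on it.
\end{proof}

For a state $\sigma=\xi(q)$, let $\Per(\sigma)$ be the set of vectors $v$ that are periods of $x$ on $T_n^+(q)$ for one, and hence for every, $n\geq1$ with $k^{n-1}\geq|v|$. Let $U(\sigma)$ be the real span of $\Per(\sigma)$.

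\subsection*{Wild states}

A \emph{loop} at a state $\sigma$ is a digit $e$ with $\delta(\sigma,e)=\sigma$. By stability, every state that lies on a closed path of positive length has a loop.

\begin{definition}
A state $\sigma_1$ is \emph{wild} if there are a loop $e_1$ at $\sigma_1$, a word $w\in\mathcal D^i$ with $i\geq0$, and a loop $e_2$ at $\sigma_2=\delta(\sigma_1,w)$, such that the vector
\begin{equation}\label{eq:drift}
\omega=(k-1)[w]+e_2-k^ie_1
\end{equation}
does not lie in $U(\sigma_2)$.
\end{definition}

\begin{proposition}\label{prop:wild}
There is $n_0$ such that if $n\geq n_0$ and the restriction of $x$ to $B(k^nq,5k^n)$ occurs in $y$, then $\xi(q)$ is not wild.
\end{proposition}
\begin{proof}
It suffices to find $n_0$ for a single wild state $\sigma_1$. Take $e_1,w,e_2$ as in the definition, and put $I=i+M'$ and $R=k^I$. For $0\leq s\leq M'$ the word $e_1^{M'-s}we_2^s$ has length $I$ and leads from $\sigma_1$ to $\sigma_2$. Its value $r_s\in[0,R)^d$ satisfies
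\[
(k-1)r_s=k^Ie_1-e_2+k^s\omega.
\]
Hence the points $r_0,\dots,r_{M'}$ are pairwise incongruent modulo $U(\sigma_2)$. By Dirichlet's approximation theorem there are $j,j'\geq1$ such that $\Delta=k^j-l^{j'}$ satisfies $R|\Delta|\leq k^{j-1}$. Multiplicative independence gives $\Delta\neq0$. Put $n_0=j+I$.

Suppose that $n$ and $q$ satisfy the hypothesis and that $\xi(q)=\sigma_1$. Following the loop $e_1$, we find a tile $T_{j+I}(q_1)\subset T_n(q)$ with state $\sigma_1$. Put $q_0=k^Iq_1$. Then $\xi(q_0+r_s)=\sigma_2$ for all $s$, and $B(k^jq_0,(R+3)k^j)\subset B(k^nq,5k^n)$. By Lemma \ref{lem:krebs}, for some $s\neq s'$ the vector $v=\Delta(r_{s'}-r_s)$ is a period of $x$ on $T_j^+(q_0+r_s)$. As $|v|\leq k^{j-1}$, we get $v\in\Per(\sigma_2)$. Thus $r_{s'}-r_s\in U(\sigma_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For every state $\sigma$ choose a basis of $U(\sigma)$ contained in $\Per(\sigma)$. Do the same for the states of $y$, and let $S$ be the union of all these bases. Fix $\rho'\geq\rho$ with $\rho'\geq\rho+|v|$ for all $v\in S$. If $C_1\geq\rho'$, then an element of $S$ is a period of $x$ on $B(p,\rho)$ exactly when it is a period of $y$ on $B(p+t,\rho)$. The statement is then symmetric in $x$ and $y$, so we prove only the first inequality.

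Choose $j_0\geq\max(n_0,1)$ with $k^{j_0-1}\geq\rho'$, and let $C_1\geq6k^{j_0+2M}$. Put $q_j=\lfloor p/k^j\rfloor$, with the floor taken in each coordinate. As $j$ decreases, the states $\xi(q_j)$ follow a path. Among any $M+1$ consecutive states of this path one is repeated, and so has a loop. Choose
\[
j_1\in[n+j_0+M,\,n+j_0+2M],\qquad j_2\in[j_0,\,j_0+M]
\]
such that $\sigma_1=\xi(q_{j_1})$ has a loop $e_1$ and $\sigma_2=\xi(q_{j_2})$ has a loop $e_2$. Let $w$ be the word of length $i=j_1-j_2$ with $q_{j_2}=k^iq_{j_1}+[w]$. The ball $B(k^{j_1}q_{j_1},5k^{j_1})$ lies in $B(p,C_1k^n)$, so $\sigma_1$ is not wild by Proposition \ref{prop:wild}. The vector $\omega$ of \eqref{eq:drift} therefore lies in $U(\sigma_2)$.

The chosen basis of $U(\sigma_2)$ consists of periods of $x$ on $T_{j_2}^+(q_{j_2})$, and this set contains $B(p,\rho)$. Hence $U(\sigma_2)\subset W(p)$ and $h(\omega)=0$. Writing $p=k^{j_2}q_{j_2}+p_0$, we have
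\[
(k-1)p=k^{j_1}\big((k-1)q_{j_1}+e_1\big)+k^{j_2}\omega+\big((k-1)p_0-k^{j_2}e_2\big).
\]
The first summand lies in $k^n\Z^d$, and the last has norm at most $k^{j_2+1}\leq C_1$. Applying $h$ gives the inequality.

It remains to check computability. The presentation of Lemma \ref{lem:presentation} is computable, and $\xi$ is $k$-automatic by (P1). Fix $q$ with $\xi(q)=\sigma$. A vector $v$ lies in $\Per(\sigma)$ exactly when, for some power $\kappa\geq k\max(1,|v|)$ of $k$, we have $x(p+v)=x(p)$ on $\kappa q+[-\kappa,2\kappa)^d$. This is a first-order condition in $(\Z,+,<,V_k)$. We can thus decide whether $\Per(\sigma)$ has an element outside a given rational subspace, and if so find one by search. This yields a basis of $U(\sigma)$.

Likewise, for fixed $e_1,\sigma_2,e_2$, we can decide whether there are a power $\kappa$ of $k$ and $r\in[0,\kappa)^d$ with $\xi(\kappa q+r)=\sigma_2$ and $(k-1)r+e_2-\kappa e_1\notin U(\sigma_2)$. So we can list the wild states together with witnesses, and then compute $n_0$ and $C_1$.
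\end{proof}

\section{Finitary version of the Cobham--Semenov theorem}

\subsection*{From local periods to semilinearity}

Let $S$ be given by Theorem \ref{thm:local}, and write $\langle S'\rangle$ for the real span of $S'\subset S$. We make four choices, all of them effective and depending only on $S$.
\begin{enumerate}
\item Choose a finite set $H$ of nonzero forms such that every $\langle S'\rangle$ is the intersection of the kernels of those $h\in H$ that vanish on it. An empty intersection means $\R^d$. Put $\|H\|=\max_{h\in H}\|h\|$.
\item Choose $N_0\geq1$ such that, for every $S'\subset S$, the group generated by $S'$ contains $N_0(\Z^d\cap\langle S'\rangle)$.
\item For $H'\subset H$ fix a basis $(b_i)$ of the lattice $\Lambda(H')=N_0(\Z^d\cap\bigcap_{h\in H'}\ker h)$, and call the vectors $\pm b_i$ its \emph{steps}. Let $\rho_0$ be the maximum of $\sum_i|b_i|$ over all $H'$.
\item Choose $\rho$ so that, for every $S'\subset S$, each step lying in $\langle S'\rangle$ is a sum of elements of $\pm S'$ whose partial sums all have norm at most $\rho$. This is possible by (\textit{ii}).
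\end{enumerate}
From now on $W(p)$ and $C_1$ refer to this value of $\rho$. By (\textit{iv}),
\begin{equation}\label{eq:step}
x(p+b)=x(p)\quad\text{for every step }b\in W(p).
\end{equation}

For a convex set $\Omega$, a \emph{wall} is a pair $(h,p)$, where $p$ is a lattice point of $\Omega+[-\rho_0,\rho_0]^d$ and $h\in H$ vanishes on $W(p)$. One should think of it as the hyperplane $p+\ker h$. The next lemma says that a pattern is simple once all its walls pass near one point.

\begin{lemma}\label{lem:glue}
Let $\Omega$ be convex, let $c\in\Z^d$ and $T\geq0$, and suppose that $|h(p-c)|\leq T$ for every wall $(h,p)$. Let $N>T+\rho_0\|H\|$ be a multiple of $N_0$. Then $x|_\Omega$ extends to an $(H,N)$-simple configuration.
\end{lemma}
\begin{proof}
Since \eqref{eq:simple} is an equivalence relation, it is enough to show that $x(p)=x(p')$ for lattice points $p,p'\in\Omega$ that satisfy it. Let $H'=\{h\in H\mid|h(p-c)|<N\}$. Then $p'-p\in\Lambda(H')$, say $p'-p=\sum m_ib_i$. Follow the points $p+\sum\lfloor\tau m_i\rfloor b_i$ for $0\leq\tau\leq1$, changing one coefficient at a time. This gives a path from $p$ to $p'$ that uses steps of $\Lambda(H')$ and stays within $\rho_0$ of the segment $[p,p']\subset\Omega$.

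For $h\notin H'$ the numbers $h(p-c)$ and $h(p'-c)$ have the same sign and absolute value at least $N$. Hence $|h(p''-c)|>T$ at every point $p''$ of the path, and $(h,p'')$ is not a wall. All forms of $H$ that vanish on $W(p'')$ thus belong to $H'$, and so $W(p'')\supset\Lambda(H')$ by (\textit{i}). By \eqref{eq:step}, $x$ is constant along the path.
\end{proof}

\subsection*{Integers close to both grids}

For coprime bases we need a consequence of the $p$-adic Roth theorem \cite[Theorem 2.1(i)]{BEG}. Let $f\in\Z[X]$ be a quadratic polynomial with distinct roots, let $\mathcal P$ be a finite set of primes and let $\varepsilon>0$. Then, for integers $u$ with $f(u)\neq0$, the largest divisor of $f(u)$ composed of primes in $\mathcal P$ is $\ll_{f,\mathcal P,\varepsilon}|f(u)|^{1/2+\varepsilon}$.

\begin{lemma}\label{lem:dioph}
Let $C_2\geq1$ and $\varepsilon>0$. There is $C_3$ with the following property. Let $D\geq1$, let $\mu/C_2\leq k^n,l^{n'}\leq\mu$, and let $g$ be an integer with
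\[
|g|\leq C_2D,\qquad\dist(g,k^n\Z)\leq C_2,\qquad\dist(g,l^{n'}\Z)\leq C_2.
\]
Then $|g|\leq C_2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu>2C_2^2D$;
\item[(b)] $\gcd(k,l)>1$ and $\mu\geq C_3D^{1/\lambda}$;
\item[(c)] $\gcd(k,l)=1$ and $\mu\geq C_3D^{1/2+\varepsilon}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $|g|>C_2$, and take $u\in k^n\Z$ and $u'\in l^{n'}\Z$ within $C_2$ of $g$. Both are nonzero and have absolute value at most $2C_2D$. In particular $\mu/C_2\leq2C_2D$, which rules out (a).

If $u=u'$, then $\mu^\lambda\ll D$ by \eqref{eq:lcm}. This rules out (b) and (c) when $C_3$ is large. Otherwise $b=u-u'$ satisfies $0<|b|\leq2C_2$. In case (b) we have $\lambda<2$ and $\mu^{2-\lambda}\ll\gcd(k^n,l^{n'})\leq|b|$, which is impossible for large $C_3$. In case (c) we apply the quoted result to the finitely many polynomials $f(X)=X(X-b)$. Since $k^nl^{n'}$ divides $f(u)=uu'$, we get $\mu^2\ll|uu'|^{1/2+\varepsilon}\ll D^{1+2\varepsilon}$. This is again impossible for large $C_3$.
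\end{proof}

\subsection*{Proof of the main results}

\begin{proposition}\label{prop:main}
There are computable constants $C_2$, $\mu_0$ and $N$ with the following property. Let $\Omega$ be convex of diameter at most $D$, where $D\geq1$, and let $x|_\Omega$ be common with margin $\mu\geq\mu_0$. If one of the conditions \textup{(a)--(c)} of Lemma \ref{lem:dioph} holds, then $x|_\Omega$ extends to an $(H,N)$-simple configuration.
\end{proposition}
\begin{proof}
Let $x$ agree with $y(\cdot+t)$ on $\Omega+[-\mu,\mu]^d$. Put $\mu_0=2(C_1+\rho_0)$, and let $n,n'\geq0$ be maximal with $k^n,l^{n'}\leq\mu/(2C_1)$. Then Theorem \ref{thm:local} applies to every wall.

Choose walls $(h_1,p_1),\dots,(h_s,p_s)$ such that $h_1,\dots,h_s$ is a basis of the space spanned by the forms of all walls. Choose $c_0\in\R^d$ with $h_i(c_0)=h_i(p_i)$ for all $i$. Let $(h,p)$ be any wall. There is a relation $ah=\sum a_ih_i$, where $a\geq1$ and the $a_i$ are integers bounded effectively in terms of $H$. Consider the integer
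\[
g=(k-1)(l-1)\Big(ah(p)-\sum_ia_ih_i(p_i)\Big).
\]
The expression in large brackets equals $\sum a_ih_i(p-p_i)$. It is therefore $O(D)$, and it does not change when $t$ is added to $p$ and to every $p_i$. By the two inequalities of Theorem \ref{thm:local}, $g$ lies within a bounded distance of both $k^n\Z$ and $l^{n'}\Z$. Thus the hypotheses of Lemma \ref{lem:dioph} hold with a computable $C_2$ that depends only on $k,l,H,\rho_0,C_1$, and we conclude that $|g|\leq C_2$.

The expression in large brackets also equals $ah(p-c_0)$. If $c$ is a lattice point nearest to $c_0$, then $|h(p-c)|\leq C_2+\|H\|$ for every wall. It remains to apply Lemma \ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, parts (i) and (ii)]
Take $C=\max(C_3,\mu_0)$ in Proposition \ref{prop:main}, and let $\mathcal Z$ be the finite set of $(H,N)$-simple configurations with centre $0$.
\end{proof}

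\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (\textit{i}) and let $z\in Z$. The restriction of $z$ to any cube is a translate of a pattern of $x$ that is common with as large a margin as we wish. By case (a) of Proposition \ref{prop:main}, $z$ is a limit of $(H,N)$-simple configurations, and by Lemma \ref{lem:simple} it is itself $(H,N)$-simple. So $Z$ is a finite union of orbits of semilinear configurations. Since $Z$ is closed, (\textit{ii}) follows.

To compute $Z$, list the $(H,N)$-simple configurations $z$ with centre $0$. Such a $z$ lies in the orbit closure of $x$ if and only if
\[
\forall R\ \exists t\ \forall p\ \big(|p|\leq R\Rightarrow x(p+t)=z(p)\big).
\]
This can be decided by the B\"uchi--Bruy\`ere theorem. The same applies to $y$.

For the converse we adapt the construction in the proof of \cite[Theorem 3.1]{BKK}. Let $Z$ be the union of the orbit closures of semilinear configurations $z_1,\dots,z_s$. Let $K\geq\max(2,4s)$ be a power of $k$ and let $e=(1,0,\dots,0)$. The cubes $B(4i\kappa e,\kappa)$, where $1\leq i\leq s$ and $\kappa$ is a power of $K$, are at distance at least $2$ from one another. Put $x(p)=z_i(p-4i\kappa e)$ on such a cube, and $x(p)=\clubsuit$ elsewhere, where $\clubsuit\notin\A$. Then $x$ is definable in $(\Z,+,<,V_K)$ and hence $k$-automatic.

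The cubic patterns of $x$ that avoid $\clubsuit$ are exactly the cubic patterns of the $z_i$. So the members of the orbit closure of $x$ that avoid $\clubsuit$ form the set $Z$. Constructing $y$ in the same way from a power of $l$ and a different new letter, we obtain (\textit{i}).
\end{proof}

\subsection*{Sharpness of the margin}

We now construct common patterns with two parallel walls whose distance is the least common multiple of a power of $k$ and a power of $l$. To position them we use a nested interval argument of a kind familiar from the theory of lacunary sequences, cf.\ \cite{Pollington}. Put $\eta=2^{-21}$.

\begin{lemma}\label{lem:avoid}
Let $K,L\geq2$ be integers and let $G>0$. There is $\alpha\in[2G/5,3G/5]$ such that $|\alpha-u|\geq2\eta s$ and $|G-\alpha-u|\geq2\eta s$ whenever $s$ is a power of $K$ or of $L$ and $u$ is a positive multiple of $s$.
\end{lemma}
\begin{proof}
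The conditions with $s>G$ hold on the whole interval. Let $R=2^{10}$. We construct nested closed intervals $I_n\subset[2G/5,3G/5]$ of lengths $\ell_n=GR^{-n-1}$, starting with an arbitrary $I_0$. Divide $I_n$ into $R$ equal parts. There are at most $20$ powers $s$ in $(\ell_n,R\ell_n]$. For each of them, at most $4$ points of $s\Z\cup(G+s\Z)$ lie within $\ell_{n+1}$ of $I_n$. Each such point is at distance less than $\ell_{n+1}$ from at most $3$ parts. As $240<R$, we can choose a part $I_{n+1}$ whose distance from $s\Z\cup(G+s\Z)$ is at least $\ell_{n+1}\geq s/R^2=2\eta s$ for all these $s$. Take $\alpha\in\bigcap I_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, part (iii)]
We work with $d=2$ in the first two steps.

{\bf Step I} (the configurations). Let $K\geq2$. Call a positive integer $a$ \emph{$K$-admissible} if $|a-u|\geq\eta s$ whenever $s>V_K(a)$ is a power of $K$ and $u$ is a positive multiple of $s$. Distinct $K$-admissible integers satisfy
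\begin{equation}\label{eq:sep}
|a-a'|\geq\eta\max(V_K(a),V_K(a')).
\end{equation}
Put $P(a)=(-2a,a)$ and $Q(a)=(-a,2a)$. Let $x_K$ be the indicator function of the set of all points $P(a)+(r,-r)$ and $Q(a)+(r,-r)$, where $a$ is $K$-admissible and $r$ is an integer with $|r|\leq\eta V_K(a)/3$. It is $K$-automatic by the B\"uchi--Bruy\`ere theorem.

Let $\Omega(a,b,\nu)$ be the box with lower left corner $P(a)-(\nu,\nu)$ and upper right corner $Q(b)+(\nu,\nu)$. Suppose that $a,b$ are $K$-admissible and $0\leq\nu\leq\eta\min(V_K(a),V_K(b))/3$. We claim that for lattice points $p\in\Omega(a,b,\nu)$,
\begin{equation}\label{eq:lines}
x_K(p)=1\iff p_1+p_2\in\{-a,b\}.
\end{equation}
The points of the box on these two lines have the form $P(a)+(r,-r)$ or $Q(b)+(r,-r)$ with $|r|\leq\nu$, so $x_K$ equals $1$ there. Now let $a+f$ be $K$-admissible with $f\neq0$, and let $|r|\leq\eta V_K(a+f)/3$. By \eqref{eq:sep}, both $|r|$ and $\nu$ are at most $|f|/3$. Hence one coordinate of
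\[
P(a+f)+(r,-r)-P(a)=(-2f+r,\,f-r)
\]
is less than $-\nu$, and $P(a+f)+(r,-r)$ lies outside the box. The same argument at the upper right corner excludes the points attached to $Q(b')$ for $b'\neq b$. This proves \eqref{eq:lines}.

{\bf Step II} (the common patterns). Let $K,L\geq24/\eta^2$ be powers of $k$ and $l$ respectively, and put $x=x_K$ and $y=x_L$. Since $\log K/\log L$ is irrational, there are arbitrarily large $i,j$ with $12/\eta\leq K^j/L^i\leq24/\eta$. Take such a pair and put $G=\lcm(K^j,L^i)$. By \eqref{eq:lcm} we have $G\asymp L^{i\lambda}$, so $K^j=o(G)$.

Let $\alpha$ be given by Lemma \ref{lem:avoid}. Let $a$ be a multiple of $K^j$ nearest to $\alpha$, and let $a'$ be a multiple of $L^i$ nearest to $a$. Put $b=G-a$ and $b'=G-a'$. Both $a$ and $a'$ lie within $K^j\leq\eta\min(K^{j+1},L^{i+1})$ of $\alpha$. By the choice of $\alpha$, the numbers $a,b$ are $K$-admissible multiples of $K^j$, and $a',b'$ are $L$-admissible multiples of $L^i$. So \eqref{eq:lines} describes $x$ on $\Omega(a,b,4L^i)$ and $y$ on $\Omega(a',b',2\mu)$, where $\mu=\eta L^i/6$.

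Put $f=a'-a$ and $t=P(a')-P(a)$. Then $Q(b')-t=Q(b)+(3f,-3f)$ and $|f|\leq L^i/2$. Hence $\Omega(a',b',2\mu)-t\subset\Omega(a,b,4L^i)$. Translation by $t$ takes the lines $p_1+p_2=-a$ and $p_1+p_2=b$ to the lines $p_1+p_2=-a'$ and $p_1+p_2=b'$. It follows that the restriction of $x$ to the box $\Omega=\Omega(a',b',\mu)-t$ is common with margin $\mu$. For large $i$ the sides of $\Omega$ have lengths between $G/6$ and $G$, and $\mu\geq cG^{1/\lambda}$ for a constant $c>0$.

{\bf Step III} (no finite set suffices). If $d>2$, let $x$ and $y$ be independent of the additional coordinates and replace $\Omega$ by $\Omega\times[0,G]^{d-2}$. Suppose that $cD^{1/\lambda}$ is a sufficient margin for boxes. Then, for some fixed $H$ and $N$, each of the patterns $x|_\Omega$ extends to an $(H,N)$-simple configuration. Let $\gamma$ be its centre.

Let $F$ be the set of lattice points of $\Omega$ with $p_1+p_2=-a$. For $p\in F$ and large $i$, the point $p+(N,N,0,\dots,0)$ lies in $\Omega$ and carries the letter $0$, whereas $x(p)=1$. These two points cannot satisfy \eqref{eq:simple}, so $|h(p-\gamma)|\leq N+N\|h\|$ for some $h\in H$. The set $F$ is a product of $d-1$ arithmetic progressions whose lengths tend to infinity with $i$. If $h$ is not proportional to $p_1+p_2$, it is nonconstant along one of them, and so the inequality holds for only $o(|F|)$ points of $F$. Thus it holds somewhere on $F$ for a form proportional to $p_1+p_2$, which gives $\gamma_1+\gamma_2=-a+O(1)$. The opposite corner gives $\gamma_1+\gamma_2=b+O(1)$ in the same way. Hence $G=a+b$ is bounded, a contradiction.
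\end{proof}

\section{Effective bounds in dimension one}

Let $x$ and $y$ be as in Theorem \ref{thmC}. In this section we do not replace the bases by powers, and all implied constants are effective and depend only on $k$ and $l$.

Extend $x$ and its underlying fixed point to negative indices by a new letter $\clubsuit$, which the substitution sends to $\clubsuit^k$. Let $\xi(q)$ be the factor of length $13$ of the extended fixed point centred at $q$. This defines a $k$-presentation of $x$. If $k^j$ is the least power of $k$ that is at least $13$, then each factor of length $13$ occurs in the $j$-th image of a two-letter word, at one of its first $k^j$ positions. So there are at most $13k(m+1)^2$ states. We treat $y$ in the same way, with a different new letter. Both presentations then have at most $M=13\max(k,l)(m+1)^2$ states.

\subsection*{Periods and lengths of common runs}

As usual, a word has period $\pi$ if any two of its letters at distance $\pi$ are equal. Put $E=(M+2)\max(k,l)$.

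\begin{lemma}\label{lem:period}
There is $\Pi\ll M^{2/(\lambda-1)}$, $\Pi\geq1$, such that every common factor with least period $\pi$ and length at least $E\pi$ has $\pi\leq\Pi$.
\end{lemma}
\begin{proof}
Choose $j$ with $\pi\leq k^j<k\pi$. An occurrence of the factor in $x$ contains $M+1$ consecutive tiles of level $j$, and two of them have the same state. So some word of length $\pi$ occurs in the factor at two positions that differ by $sk^j$, where $1\leq s\leq M$. Since $\pi$ is the least period, the $\pi$ cyclic shifts of this word are distinct, and therefore $\pi\mid sk^j$. Similarly $\pi\mid s'l^{j'}$ with $1\leq s'\leq M$ and $l^{j'}\asymp\pi$. By \eqref{eq:lcm} we get $\pi\leq M^2\gcd(k^j,l^{j'})\ll M^2\pi^{2-\lambda}$.
\end{proof}

The next lemma is a variant of a result of Fleischer and Shallit \cite{FS} on lexicographically extremal words. We prove it in the form that we need.

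\begin{lemma}\label{lem:lex}
Consider a deterministic automaton with at most $M$ states. Let $w$ be the lexicographically greatest or least accepted word of length $n\geq M^3+M^2$. Then the first $n-M^3$ letters of $w$ form a prefix of $uv^\omega$ for some words with $v$ nonempty and $|uv|\leq M^2$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $w$ is greatest. Put $n_1=n-M^3$ and split $w_{[n_1,n)}$ into $M^2$ blocks of length $M$. In each block the run of the automaton traverses a cycle. Some length $c\leq M$ is thus the length of a cycle in at least $M$ blocks. Among the states reached after $0,c,\dots,Mc$ letters two coincide, say after $a$ and $b=a+ec$ letters, where $1\leq e\leq M$.

We form two accepted words of length $n$. The first is $w_{[0,b)}w_{[a,n)}$ with $e$ cycles of length $c$ deleted from the final blocks. The second is $w_{[0,a)}w_{[b,n)}$ with one such cycle traversed $e$ additional times. Neither exceeds $w$. The first comparison gives $w_{[a,\,n_1-ec)}\leq w_{[b,\,n_1)}$, and the second gives the reverse inequality. Hence $w_{[a,n_1)}$ has period $ec$, and we take $u=w_{[0,a)}$ and $v=w_{[a,b)}$.
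\end{proof}

We shall use Matveev's theorem \cite{Matveev} in the following special case. Let $\gamma$ be a positive rational number with numerator and denominator at most $e^A$, where $A\geq1$, and let $j,j'\geq2$ be integers with $\gamma k^jl^{-j'}\neq1$. Then
\begin{equation}\label{eq:matveev}
-\log|\gamma k^jl^{-j'}-1|\leq C(k,l)\,A\log\max(j,j'),
\end{equation}
where $C(k,l)$ is effective. Call an integer $i$ a \emph{$\pi$-break} of $x$ if $x(i)\neq x(i+\pi)$.

\begin{lemma}\label{lem:gap}
There is $G\geq1$ with $\log G\ll M^3$ such that, if $\pi\leq\Pi$ and $g$ is a distance between consecutive $\pi$-breaks both in $x$ and in $y$, then $g\leq G$.
\end{lemma}
\begin{proof}
Suppose that $\log g$ exceeds a sufficiently large multiple of $M^3$. Let $j_0\geq0$ be least with $k^{j_0}\geq\pi$, so that $j_0\ll\log M$, and let $k^j\leq g<k^{j+1}$. Let $i$ and $i+g$ be consecutive breaks of $x$. Then $i$ is the last break in its tile $T_j(q)$, and $i+g$ is the first break in its own tile of level $j$.

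By (P2), the state of a tile of level $j_0$ determines whether it contains a break. Let $F$ be the set of states for which it does. Write $\lfloor i/k^{j_0}\rfloor=k^{j-j_0}q+[w]$ with $w$ of length $j-j_0$. Then $w$ is the greatest word of this length that leads from $\xi(q)$ to $F$. Take $u,v$ from Lemma \ref{lem:lex}, and let $\beta\in[0,1]$ have the base-$k$ expansion $0.uvv\cdots$. Its denominator is at most $k^{M^2}$, and $|i-k^j(q+\beta)|\leq k^{j_0+M^3}$.

We treat $i+g$ in the same way, using least words, and subtract. This gives a rational number $\alpha$ with denominator at most $k^{2M^2}$ such that
\[
|g-\alpha k^j|\leq2k^{j_0+M^3}\leq\sqrt g/4.
\]
In particular $0<\alpha\ll1$. From $y$ we likewise obtain $\alpha'$ and $j'$ with $l^{j'}\asymp g$ and $|g-\alpha'l^{j'}|\leq\sqrt g/4$. The numerator and denominator of $\gamma=\alpha/\alpha'$ are at most $\exp(O(M^2))$, and $|\gamma k^jl^{-j'}-1|\leq g^{-1/2}$.

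If $\gamma k^j=l^{j'}$, then the denominator of $\gamma$ is $k^j/\gcd(k^j,l^{j'})\asymp g^{\lambda-1}$, and so $\log g\ll M^2$. Otherwise \eqref{eq:matveev} gives $\log g\ll M^2\log\log g$, and so $\log g\ll M^2\log M$. Both conclusions contradict our assumption on $g$.
\end{proof}

\subsection*{Proof of the effective result}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $R=M^2$, and let $n_1\ll M^3$ be least with $k^{n_1}>G+\Pi$. Dirichlet's theorem, applied to $n_1\log k/\log l$, gives a positive multiple $n$ of $n_1$ and an integer $n'$ such that $\Delta=k^n-l^{n'}$ satisfies
\[
0<|\Delta|\leq\frac{k^n}{2RE},\qquad n\ll n_1RE\ll M^6.
\]
Put $L=(2R+8)k^n$, so that $\log L\ll m^{12}$. Consider a common factor $x|_I$, where $I$ is an interval of integers and $x(i)=y(i+t)$ for $i\in I$.

{\bf Claim}: Every interval $J\subset I$ of length $L$ contains a tile $T$ of level $n$ such that the prefix of $x|_I$ ending with $T$, or the suffix of $x|_I$ beginning with $T$, has a period at most $\Pi$.

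\emph{Proof of Claim}: The interval $J$ contains a ball $B(k^nq,(R+3)k^n)$. Since $2R+1>M^2$, at least $M+1$ integers $r\in B(0,R)$ have the same state $\xi(q+r)$. By Lemma \ref{lem:krebs} there is a tile $T=[a,a+k^n)\subset J$ such that the word $x|_T$ has a period at most $2R|\Delta|\leq k^n/E$. Its least period $\pi$ is at most $\Pi$ by Lemma \ref{lem:period}.

There is no $\pi$-break in $[a,a+k^n-\pi)$. Suppose that on both sides of this interval there are breaks $i$ with $i,i+\pi\in I$. The nearest two are consecutive breaks of $x$, and their translates by $t$ are consecutive breaks of $y$. Their distance exceeds $k^n-\pi>G$, contrary to Lemma \ref{lem:gap}. So one side has no such break, and the claim follows.

Now take the longest prefix and the longest suffix of $x|_I$ that have a period at most $\Pi$. By the claim, fewer than $L$ letters lie between them. Shortening the suffix if the two overlap, we write $x|_I=v'uw'$, where $|u|<L$ and each of $v',w'$ has a period at most $\Pi$. This proves (\textit{i}).

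For (\textit{ii}), consider in turn each of the finitely many triples $(v,u,w)$ that obey the bounds in (\textit{i}). For $a,b\in\N\cup\{\infty\}$, let $z_{a,b}$ consist of the last $a$ letters of ${}^\omega v$, followed by $u$ and the first $b$ letters of $w^\omega$. Each set $\La(z_{a,b})$ has the form required in (\textit{ii}). Put
\[
\Gamma=\{(a,b)\mid\La(z_{a,b})\subset\La(x)\cap\La(y)\}.
\]
By (\textit{i}), the set of common factors is the union of the sets $\La(z_{a,b})$ over all triples and all $(a,b)\in\Gamma$. It therefore suffices to compute finitely many elements of $\Gamma$ such that every element of $\Gamma$ lies below one of them in the product order.

The set $\Gamma$ is closed downwards and under limits of increasing sequences. Membership in $\Gamma$ is decidable, by the B\"uchi--Bruy\`ere theorem applied to $x$ and to $y$ separately. If $(\infty,\infty)\in\Gamma$, we are done. Otherwise we search for $s\in\N$ with $(s,s)\notin\Gamma$. Every element of $\Gamma$ then has a coordinate less than $s$. For each $a<s$ we find the largest $b$ with $(a,b)\in\Gamma$, if there is one, by testing first $b=\infty$ and then $b=0,1,\dots$ until the test fails. We do the same with the coordinates exchanged. The resulting finite list has the required property.
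\end{proof}

\begin{remark}\label{rem:lower}
Let $x=y$ be the characteristic sequence of $\{N,2N\}$, for which one can take $m\ll\log N$. Suppose that the common factor $0^N10^{N-1}10^N$ occurs in ${}^\omega vuw^\omega$ with $|v|,|w|<N$. Neither letter $1$ can lie in one of the periodic tails, so $|u|>N$. The bound on $|u|$ in Theorem \ref{thmC} must therefore be at least $\exp(cm)$ for some $c>0$.
\end{remark}

Theorem \ref{thmB} determines the order of magnitude of the margin when the bases have a common factor. For coprime bases it determines only the exponent, and the constant in part (\textit{ii}) is ineffective because it comes from Roth's theorem. We leave the endpoint open.

\begin{question}
Let $k$ and $l$ be coprime and let $d\geq2$. Are there $x$ and $y$ for which no constant multiple of $D^{1/2}$ is a sufficient margin?
\end{question}

\end{document}
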